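\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.44cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A direct construction of ping-pong partitions]{A direct construction of ping-pong partitions for locally discrete groups of circle diffeomorphisms}
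\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alonso, Alvarez, Malicet, Meni\~no Cot\'on and Triestino proved that a locally discrete, virtually free group of real-analytic circle diffeomorphisms has a proper ping-pong partition for each of its markings. Their argument is a reduction to the free case, a difficult theorem of Deroin, Kleptsyn and Navas. We give a short proof which does not use that theorem and handles all virtually free groups at once. The partition is read off from the closure of a single orbit in the product of the circle with the boundary of a tree.

\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 20E08. Secondary 37E10.}
\end{abstract}

\maketitle

\section{Introduction}

This note concerns subgroups $G$ of the group $\Diff^\omega_+(\T)$ of orientation-preserving real-analytic diffeomorphisms of the circle. Let $\Lambda\subset\T$ be a minimal closed invariant set. The group $G$ is \emph{locally discrete} if, on each open interval that meets $\Lambda$, the identity is $C^1$-isolated among the restrictions of elements of $G$.

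\begin{conv}
Virtually free groups are assumed finitely generated and not virtually cyclic. All actions are on the left.
\end{conv}

A \emph{marking} of a virtually free group is a cocompact action on a locally finite tree $X$, with finite stabilizers and without inversions, together with a connected fundamental domain. A \emph{ping-pong partition} is a finite system of intervals which the generators given by the marking move in the way they move the branches of $X$. Such partitions determine the action up to semi-conjugacy \cite{PPI}, and they are the basis of the solution of Dippolito's conjecture for real-analytic group actions \cite{PPII}. We give a new proof of their existence, which is the main result of \cite{PPI}.

\begin{thmA}[Alonso, Alvarez, Malicet, Meni\~no Cot\'on, Triestino]\label{t:A}
Every marking of a locally discrete, virtually free group $G\subset\Diff^\omega_+(\T)$ admits a proper ping-pong partition (Definition~\ref{d:ppp}).
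\end{thmA}

When $X$ has leaves, one non-emptiness clause in the definition of \cite{PPI} needs a proviso, without which the statement is false; see Remark~\ref{r:compare} and Section~\ref{s:example}.

Removing an edge cuts $X$ into two \emph{half-trees} $H$ and $H^*$. The set $\partial H\subset\partial X$ of ends of a half-tree will be called a \emph{shadow}. We deduce Theorem~\ref{t:A} from the following statement, which involves no graph of groups.

\begin{thmA}\label{t:B}
Let $G$ and $X$ be as above. One can assign an open set $U(D)\subset\T$ to each shadow $D$, with $U(\emptyset)=\emptyset$ and $U(\partial X)=\T$, so that the following hold.
\begin{enumerate}[\rm 1.]
\item\label{B1} The assignment is equivariant, and it preserves inclusions and disjointness.
\item\label{B2} For $D\neq\emptyset,\partial X$, the set $U(D)$ is non-empty and has finitely many components. Each is an interval $I$ with both endpoints in the closure of $I\cap\Lambda$.
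\item\label{B3} If $D_1,\dots,D_k$ cover $\partial X$, then $\Lambda\setminus\bigcup_i U(D_i)$ is finite.
\item\label{B4} If $\bigcap_k D_k$ has at most one point, then $\bigcap_k U(D_k)$ contains no open interval meeting~$\Lambda$.
\end{enumerate}
\end{thmA}

Here is the idea. Take an element $f\in G$ with a hyperbolic attracting fixed point $p\in\Lambda$, and let $\xi\in\partial X$ be its attracting end. Let $K(D)$ be the closure of $\{gp\mid g\xi\in D\}$. Up to trimming, $U(D)$ is the complement of $K(\partial X\setminus D)$. Only two facts need work: this complement meets $\Lambda$ (\S\ref{ss:room}), and finitely many of its components do so (\S\S\ref{ss:returns}--\ref{ss:finite}). Theorem~\ref{t:A} follows by cutting the branches of $X$ at two consecutive depths (Section~\ref{s:A}).

Besides elementary facts on trees and circle homeomorphisms, we use three classical results: Hector's lemma and Sacksteder's theorem, both only to find $f$, and the linearization of $f$ at $p$. No result of \cite{PPI} or \cite{DKN} is assumed.

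\section{Orbit closures versus the DKN construction}

Ping-pong partitions are related to the Markov partitions of Bowen and Series \cite{BS}. For free groups of real-analytic diffeomorphisms they come from the work of Deroin, Kleptsyn and Navas \cite{DKN}, who consider the points where sums of derivatives along the geodesics of a cone stay bounded. That work runs through non-expandable points and property~$(\star)$, and uses complex distortion estimates, iterated commutators and local flows. The proof in \cite{PPI} quotes the outcome for a free subgroup of finite index, transfers it to $G$, and then develops a theory of refinements to obtain properness.

These tools and steps are not needed here, but several ideas are borrowed. Lemma~\ref{l:growth} is the ``growing trees'' argument of \cite{DKN}. The use of first returns fixing the endpoints of an interval is also from \cite{DKN}, and the count in \S\ref{ss:finite} follows \cite[Lemma~3.30]{DKN}. Contradicting local discreteness by a pigeonhole argument and a rescaling at a hyperbolic fixed point is Deroin's method \cite{Deroin}; see \cite{Rebelo} for the rescaling, and \cite{HJX} for a recent result in this direction. The grouping of half-trees into atoms is that of \cite{PPI}, which builds on Maskit \cite{Maskit} and Matsumoto \cite{Matsumoto}.

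The shortcuts are the following. A stopping rule lets us run the growth argument at $p$ itself, where rescaling is available, instead of at a non-expandable point. Working with an orbit closure reduces the study of an endpoint to a single ray of $X$. The covering property becomes a compactness argument. Lastly, attaching a metric on the circle to each vertex of $X$ takes care of torsion. We do not reprove the ergodic results of \cite{DKN}.

\section{Algebraic set-up: half-trees and ping-pong partitions}

\subsection{Half-trees}
The \emph{root} of a half-tree $H$ is its vertex adjacent to $H^*$. The \emph{depth} in $H$ of a half-tree $H'\subset H$ is the distance between their roots. Two half-trees contained in a third one are nested or disjoint.

We recall some standard facts (see \cite{Serre} and \cite[\S8]{Gromov}). An element of $G$ of infinite order translates along an axis in $X$. If $gH\subsetneq H$, then $\bigcap_{k\ge0}g^k\partial H$ is a single end. Stabilizers of ends are virtually cyclic. Pairs of ends of axes are dense in $\partial X\times\partial X$. By iterating an element with suitable ends, the last fact gives:
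\begin{equation}\label{e:translate}
\text{every non-empty shadow contains a translate of any shadow other than $\partial X$.}
\end{equation}

\subsection{Ping-pong partitions}
A marking presents $G$ as the fundamental group of a finite graph of finite groups \cite{Serre}. Write $V$ for its vertices, $E$ for its oriented edges, $T=(V,E_T)$ for the spanning tree, and $S=E\setminus E_T$. We regard $T$ as a subtree of $X$, and each $e\in E$ as an edge of $X$ starting at $o(e)\in T$. Let $G_v$ and $A_e\subset G_{o(e)}$ be the stabilizers, and let $H_e$ be the half-tree into which $e$ points. Each $s\in S$ also names an element of $G$, with
\[
\overline s=s^{-1},\qquad s(H_{\overline s}^*)=H_s .
\]
The preferred generating set is $\cG=\bigcup_{v\in V}G_v\cup\bigcup_{s\in S}A_ss$. For $g\in\cG$, the tree $gT$ has a vertex in $T$ or adjacent to $T$.

The components of $X\setminus T$ will be called \emph{branches}. They are the $H_s$ for $s\in S$, and the $gH_e$ for $e\in E$ and $gA_e$ a non-trivial coset in $G_{o(e)}/A_e$. Each $H_s$ is infinite, because $sH_s\subsetneq H_s$. Every branch has infinite complement, because $H_s$ is disjoint from $H_{\overline s}$ and $gH_e$ is disjoint from $H_e$.

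\begin{dfn}[{\cite[Definitions 5.1 and 6.3]{PPI}}]\label{d:ppp}
Consider subsets of $\T$, called \emph{atoms}: a set $U_v^e$ for each $e\in E$, where $v=o(e)$, and a set $V_s$ for each $s\in S$. Put $U_v=\bigcup_{o(e)=v}U_v^e$ and
\[
W_s=V_s\quad(s\in S),\qquad
W_e=\bigcup_{w\in V\cap H_e}U_w\ \cup\bigcup_{s\in S,\ o(s)\in H_e}V_s\quad(e\in E_T).
\]
The atoms form a \emph{ping-pong partition} if the following hold.
\begin{enumerate}[(P1)]
\item They are pairwise disjoint finite unions of open intervals. Each $V_s$ is non-empty, and so is $U_v^e$ whenever $A_e\neq G_v$ and $H_e$ is infinite.
\item For $s\in S$ and every atom $O\neq V_{\overline s}$, one has $s(O)\subset V_s$.
\item The group $A_s$ preserves $V_s$, and $A_e$ preserves $U_v^e$.
\item For $e\in E$, $v=o(e)$ and $g\in G_v\setminus A_e$, one has $g(W_e)\subset U_v^e$.
\item Let $\cI$ be the set of components of atoms. For $g\in\cG$ and $I\in\cI$, the interval $g(I)$ either lies in an atom, or consists of two or more consecutive intervals of $\cI$ and the gaps between them.
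\end{enumerate}
The partition is \emph{proper} if in addition:
\begin{enumerate}[(P1)]
\setcounter{enumi}{5}
\item The actions in (P3) are faithful on the atoms that (P1) requires to be non-empty.
\item Either all the $U_v$ are empty, or some $U_v$ is not covered by the sets $g(W_e)$ of (P4).
\end{enumerate}
\end{dfn}

\begin{rem}\label{r:compare}
This regroups conditions (IF~1--10) and (PPP~1--3) of \cite{PPI}. The remaining condition (IF~11) applies only if $S=\{s,\overline s\}$ and all the $U_v$ are empty. This cannot happen: $H_s$ and $H_{\overline s}$ would be the only infinite branches, so $s$ would preserve their shadows, and $X$ would have just two ends.

The words ``and $H_e$ is infinite'' in (P1) are not in \cite{PPI}. They change nothing if $X$ has no leaves, and Section~\ref{s:example} shows that they cannot be omitted in general.
\end{rem}

\section{From half-trees to intervals}\label{s:B}

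This section proves Theorem~\ref{t:B}. Replace $X$ by the union of its bi-infinite lines, and erase the vertices of valence two. This does not affect the ends, nor the shadows other than $\emptyset$ and $\partial X$. The new action may invert edges, which is harmless. So, \emph{in this section only, every vertex has valence at least three}. Let $N$ be the number of orbits of half-trees.

\subsection{Distortion along the tree}
For one vertex in each orbit, average the Lebesgue measure over its finite stabilizer, and transport the result by $G$. We get probability measures $m_v=\rho_v(x)\,dx$, with smooth positive densities, such that $m_{gv}=g_*m_v$. Writing $|J|_v=m_v(J)$, we have
\begin{equation}\label{e:equiv}
\rho_{gv}(gx)\,g'(x)=\rho_v(x),\qquad |gJ|_{gv}=|J|_v .
\end{equation}
There is a constant $C\ge1$ such that, for all adjacent vertices $v,w$,
\begin{equation}\label{e:C}
\rho_w\le C\rho_v,\qquad \bigl|(\log(\rho_w/\rho_v))'\bigr|\le C\rho_v .
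\end{equation}
Indeed, these inequalities are invariant under changes of coordinate, hence under $G$, and there are finitely many orbits of edges.

Whenever a \emph{base vertex} $v_0$ is chosen, we parametrize the circle by $m_{v_0}$. Then $\rho_{v_0}=1$, and $g'=\rho_v$ if $gv=v_0$. For a geodesic $v_0,\dots,v_n=v$ with $n\ge1$, set
\[
\Sigma_v=\rho_{v_0}+\dots+\rho_{v_{n-1}} .
\]
The next lemma is a form of the classical Schwartz estimate.

\begin{lem}\label{l:dist}
Both $|(\log\rho_v)'|$ and $|(\log\Sigma_v)'|$ are at most $C\Sigma_v$. Hence $1/\Sigma_v$ is $C$-Lipschitz. In particular, if $\Sigma_v(x)\le M$, then $\Sigma_v\le2M$ within distance $1/(2CM)$ of $x$.
\end{lem}

\begin{proof}
Summing \eqref{e:C} along the geodesic gives $|\rho_{v_k}'|\le C\Sigma_v\,\rho_{v_k}$ for every $k\le n$. Adding these inequalities for $k<n$ gives $|\Sigma_v'|\le C\Sigma_v^2$.
\end{proof}

\subsection{Attracting pairs}\label{ss:pairs}
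\emph{Hector's lemma} states that a finitely generated, locally discrete subgroup of $\Diff_+^\omega(\T)$ with a finite orbit is virtually cyclic (see \cite{Ghys} and \cite[\S2.2]{ends}). So $G$ has no finite orbit. Therefore $\Lambda$ is perfect and lies in every non-empty closed invariant set \cite[\S2.1]{Navas}. Moreover, $G$ preserves no probability measure. Otherwise its commutators would fix the infinite support of that measure pointwise \cite[\S2.2]{Navas}, and by analyticity $G$ would be abelian.

\emph{Sacksteder's theorem}, in the version of \cite{DKN07} (see also \cite[\S2.2]{ends}), states that a finitely generated group of $C^1$ circle diffeomorphisms without invariant probability measure has an element with a hyperbolic fixed point in $\Lambda$. So we can fix $f\in G$ and $p\in\Lambda$ with $f(p)=p$ and $\lambda=f'(p)<1$. Let $\xi$ be the attracting end of $f$ in $\partial X$.

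\begin{dfn}
An \emph{attracting pair} is a pair $(gp,g\xi)$ with $g\in G$. For $D\subset\partial X$, let $K(D)\subset\Lambda$ be the closure of the set of points $y$ that occur in an attracting pair $(y,\eta)$ with $\eta\in D$. We write $K(H)$ for $K(\partial H)$.
\end{dfn}

Clearly $K(gD)=gK(D)$, $K(D\cup D')=K(D)\cup K(D')$ and $K(\partial X)=\Lambda$. With \eqref{e:translate}, this shows that every $K(H)$ is infinite.

\begin{lem}\label{l:pairs}
\begin{enumerate}[\rm 1.]
\item If $(y,\eta)$ is an attracting pair, then $\rho_v(y)\to\infty$ as $v$ goes along a ray to $\eta$.
\item If an open interval $I$ meets $\Lambda$, the attracting pairs $(y,\eta)$ with $y\in I$ do not all have the same end $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:equiv} we have $\rho_{f^kv}(p)=\lambda^{-k}\rho_v(p)$. This gives the first claim for $(p,\xi)$, hence for its translates. As $\langle f\rangle$ has finite index in the stabilizer of $\xi$, each end occurs in finitely many pairs, whereas $I$ contains infinitely many points of $Gp$.
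\end{proof}

\subsection{Using local discreteness}\label{ss:room}

\begin{prop}\label{p:room}
For every half-tree $H$, one has $K(H)\neq\Lambda$.
\end{prop}

We argue by contradiction, starting with a growth estimate.

\begin{lem}\label{l:growth}
Suppose that $K(H)=\Lambda$ for some half-tree. Then there is $L$ such that, for every half-tree $H$ with root $u$, every $x\in\Lambda$ and every $k\ge0$,
\[
\sum_{v\in H,\ d(u,v)\le kL}\rho_v(x)\ \ge\ 2^k\rho_u(x).
\]
\end{lem}

\begin{proof}
By \eqref{e:translate}, $K(H)=\Lambda$ for every $H$. Fix $H$, and take its root $u$ as base vertex. The function $\inf_{v\in H\setminus\{u\}}1/\Sigma_v$ is continuous by Lemma~\ref{l:dist}, so it vanishes on $K(H)=\Lambda$ by Lemma~\ref{l:pairs}. Thus each $x\in\Lambda$ has a vertex $v\in H$ with $\Sigma_v(x)>2C$. By compactness we can take $d(u,v)\le L$ with $L$ independent of $x$. As there are finitely many orbits of half-trees, $L$ can also be taken independent of $H$.

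At each vertex of the geodesic $[u,v)$, some half-tree of $H$ branches off from $[u,v]$. These half-trees are pairwise disjoint, have depth at most $L$, and by \eqref{e:C} their roots $w$ satisfy $\sum_w\rho_w(x)\ge2\rho_u(x)$. Apply the same construction to each of them, and iterate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:room}]
Suppose not, so that Lemma~\ref{l:growth} applies. Fix a base vertex $v_0$, a small $\eps>0$ and a large integer $n$. Call $\rho_v(p)$ the \emph{weight} of $v$. By \eqref{e:C}, its logarithm is $O(d(v_0,v))$. Let $M$ be the total weight of the ball of radius $n$ around $v_0$. Then $M\le e^{O(n)}$, and $M\to\infty$ as $n\to\infty$.

There are at least $2^n$ vertices $u$ at distance $n$ from $v_0$. For each of them, consider the half-tree with root $u$ that does not contain $v_0$. List its vertices by increasing distance from $u$, and stop as soon as their total weight reaches $M$. By Lemma~\ref{l:growth}, we stop within distance $O(n)$ of $u$. The total weight of the list is at most $(C+1)M$, since the last vertex is $u$ or is adjacent to an earlier one. So the union $Y$ of these lists satisfies
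\[
\sum_{v\in Y}\rho_v(p)\ge2^nM,\qquad\text{and}\qquad
\Sigma_v(p)\le(C+2)M,\quad|\log\rho_v(p)|=O(n)\quad\text{for }v\in Y.
\]
Put $r=\eps/(2C(C+2)M)$, $J=[p-r,p+r]$ and $J_0=[p-\eps r,p+\eps r]$. Lemma~\ref{l:dist} gives
\begin{equation}\label{e:flat}
|\log\rho_v(x)-\log\rho_v(p)|\le\eps\qquad(x\in J,\ v\in Y).
\end{equation}
Consequently
\[
\sum_{v\in Y}|J_0|_v\ \ge\ \eps r\sum_{v\in Y}\rho_v(p)\ \ge\ \frac{\eps^2\,2^n}{2C(C+2)} .
\]

Sort the vertices of $Y$ by their $G$-orbit and by the integer part of $\eps^{-1}\log\rho_v(p)$. There are $O(n/\eps)$ classes, so for large $n$ one class has $\sum|J_0|_v>1$. For each $v$ in this class, choose $g_v\in G$ sending $v$ to one fixed vertex $z$. The numbers $|g_vJ_0|_z=|J_0|_v$ add up to more than $1$, so $g_vJ_0$ meets $g_wJ_0$ for some $v\neq w$. The element $g=g_w^{-1}g_v$ sends $v$ to $w$, so it is non-trivial, and it sends some point of $J_0$ into $J_0$. By \eqref{e:equiv} and \eqref{e:flat},
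\[
|\log g'(x)|=|\log\rho_v(x)-\log\rho_w(gx)|\le3\eps\qquad\text{whenever }x,gx\in J.
\]
Starting from that point of $J_0$, we see by continuity that $g$ maps $[p-r/2,p+r/2]$ into $J$. Thus $|\log g'|\le3\eps$ on this interval, and $|g(p)-p|\le3\eps r$.

Letting $\eps\to0$, we obtain non-trivial $g_j\in G$ and $r_j\to0$ such that $|g_j(p)-p|/r_j\to0$ and $g_j'\to1$ uniformly on $[p-r_j,p+r_j]$. Up to multiplying the $r_j$ by a constant, this remains true in any $C^1$ chart at $p$. By Koenigs' linearization theorem, there is a chart in which $p=0$ and $f(x)=\lambda x$ on $[-2,2]$. Choose $k_j$ with $\lambda r_j<\lambda^{k_j}\le r_j$. Then the elements
\[
f^{-k_j}g_jf^{k_j}\colon x\mapsto\lambda^{-k_j}g_j(\lambda^{k_j}x)
\]
converge to the identity in $C^1([-1,1])$. They are non-trivial and analytic, so none of them restricts to the identity. This contradicts local discreteness.
\end{proof}

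\subsection{First returns}\label{ss:returns}

\begin{dfn}
A \emph{cell} is a pair $B=(H,I)$, where $H$ is a half-tree and $I$ is a component of $\T\setminus K(H^*)$ that meets $\Lambda$. Its \emph{base vertex} is the root $v_0$ of $H^*$, and its \emph{size} is $|B|=|I|_{v_0}$. We write $(H,I)\le(H',I')$ if $H\subset H'$ and $I\subset I'$.
\end{dfn}

The group $G$ acts on the set $\cB$ of cells, preserving order and size. This action is free, since an element fixing $(H,I)$ has finite order and fixes the endpoints of $I$. If $H\subset H'$, then $K(H'^*)\subset K(H^*)$, so exactly one cell with half-tree $H'$ lies above $(H,I)$.

\begin{lem}\label{l:nest}
Let $(H,I)$ and $(H',I')$ be cells whose half-trees lie in a common half-tree. If $I\cap I'\cap\Lambda\neq\emptyset$, then the cells are comparable.
\end{lem}

\begin{proof}
If $H$ and $H'$ were disjoint, we would have $K(H^*)\cup K(H'^*)=\Lambda$. So they are nested, say $H\subset H'$, and then $I\subset I'$.
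\end{proof}

We shall also use this observation: \emph{if some open intervals all meet $\Lambda$, and no two share a point of $\Lambda$, then their total $m_v$-measure is at most $2$}. Indeed, such an interval can enter a component of $\T\setminus\Lambda$ only by containing one of its two endpoints.

Fix a cell $B=(H,I)$, with base vertex $v_0$. A geodesic $v_0,\dots,v_n$ in $H^*$, with $n\ge1$, determines a chain
\[
B=B_0<B_1<\dots<B_n,\qquad B_k=(H_k,I_k)\text{ with base vertex }v_k .
\]
Call $v_n$ \emph{early} if none of $B_1,\dots,B_{n-1}$ is a translate of $B$. If moreover $gB_n=B$, call $g$ a \emph{first return} of $B$. In that case $g'=\rho_{v_n}$, we have $gB<B$, and no translate of $B$ lies strictly between $gB$ and $B$.

\begin{lem}\label{l:returns}
\begin{enumerate}[\rm 1.]
\item Distinct first returns $g,h$ satisfy $gI\cap hI\cap\Lambda=\emptyset$. Hence $\sum_g|gI|_{v_0}\le2$, the sum being over all first returns.
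\item There are a constant $M$ and a neighborhood of $\overline I$ on which $\rho_v\le M|I|_v$ for every early vertex $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The cells $gB,hB<B$ are distinct and not comparable, so the first claim follows from Lemma~\ref{l:nest}.

Let $v=v_n$ be early. Fix a half-tree $H'$. For each $k<n$ with $H_k$ in the orbit of $H'$, choose $h_k\in G$ with $h_kH_k=H'$. Suppose that $h_jI$ and $h_kI$ share a point of $\Lambda$, with $j<k$, and put $h=h_k^{-1}h_j$. The half-trees $hH$ and $H$ lie in $H_k$, at depths $j$ and $k$. Lemma~\ref{l:nest} gives $B<hB$, so $hB=B_{k-j}$, which is impossible as $v$ is early. By the observation above, the numbers $|I|_{v_k}=|h_kI|_{v'}$, where $v'$ is the root of $H'^*$, add up to at most $2$. Summing over the orbits of half-trees, we get
\[
\int_I\Sigma_v=\sum_{k<n}|I|_{v_k}\le2N .
\]
So $\Sigma_v\le2N/|B|$ at some point of $I$, and by Lemma~\ref{l:dist} the function $\log\Sigma_v$ varies by at most $2CN$ on $\overline I$. Thus $\Sigma_v$ is bounded on $\overline I$, uniformly in $v$. By Lemma~\ref{l:dist} again, it is uniformly bounded on a fixed neighborhood of $\overline I$, where $\log\rho_v$ is therefore uniformly Lipschitz. Finally, $\rho_v$ takes the value $|I|_v/|B|$ somewhere in $I$.
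\end{proof}

\begin{lem}\label{l:endpoint}
Each endpoint $a$ of $I$ is fixed by a first return $g_a$ with $g_a'(a)\ge1$.
\end{lem}

\begin{proof}
Suppose this fails for the left endpoint $a$; the other case is symmetric. Put $J=[a-\delta,a]$. We claim that, for small $\delta>0$, every first return $g$ satisfies
\begin{equation}\label{e:alt}
g'\le1\text{ on }J\qquad\text{or}\qquad gJ\subset I .
\end{equation}
By Lemma~\ref{l:returns}, we have $g'\le M|gI|_{v_0}\le1$ on a fixed neighborhood of $a$, for all but finitely many $g$. Each of the remaining ones has either $g(a)\in I$, or $g(a)=a$ and $g'(a)<1$. So \eqref{e:alt} holds for small $\delta$. We also take $J$ inside the neighborhood of Lemma~\ref{l:returns}.

As $a\in K(H^*)$ and $I$ avoids $K(H^*)$, there is an attracting pair $(y,\eta)$ with $y\in J$ and $\eta\in\partial H^*$. Along the ray from $v_0$ to $\eta$ we have $\rho_v(y)\to\infty$, so not all of its vertices are early. Hence there is a first return $g_1$ sending a vertex $v_n$ of the ray to $v_0$, and $H_n^*$ to $H^*$. Then $(g_1y,g_1\eta)$ is an attracting pair with $g_1\eta\in\partial H^*$, so $g_1y\notin I$. By \eqref{e:alt}, $g_1'\le1$ on $J$. The arc $g_1[y,a]$ thus has length at most $\delta$, starts outside $I$, and ends in $I\cup\{a\}$. It follows that $g_1y\in J$.

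We can now repeat the argument with $(g_1y,g_1\eta)$, and so on. We obtain first returns $g_1,g_2,\dots$ with $(g_k\cdots g_1)'(y)\le1$ for all $k$. This derivative equals $\rho_{w_k}(y)$, where $w_k=(g_k\cdots g_1)^{-1}v_0$ tends to $\eta$ along the ray. This contradicts Lemma~\ref{l:pairs}.
\end{proof}

\subsection{Counting cells}\label{ss:finite}
For an open interval $I$ meeting $\Lambda$, let $\widehat I$ be the smallest open subinterval of $I$ whose closure contains $I\cap\Lambda$. Since $\Lambda$ is perfect, $\widehat I\cap\Lambda$ accumulates at both endpoints of $\widehat I$. Consequently, if $I\cap I'\cap\Lambda=\emptyset$, then $\widehat I$ and $\widehat{I'}$ are disjoint.

\begin{prop}\label{p:finite}
Each half-tree belongs to finitely many cells.
\end{prop}

\begin{proof}
Stabilizers of half-trees are finite, so it suffices to show that $\cB/G$ is finite. The cells with a given half-tree have disjoint intervals, so the sizes of the elements of $\cB/G$ add up to at most $N$.

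A \emph{left predecessor} of a cell $B=(H,I)$ is a cell $(H',I')<B$ such that $H'$ has depth one in $H$, and $I'$ has the same left endpoint as $I$. There is at most one: the intervals of two left predecessors are nested, so Lemma~\ref{l:nest} applies. Write $I=(a,b)$, and let $B=B_0<\dots<B_n=g_a^{-1}B$ be the chain of the first return $g_a$. All its intervals have left endpoint $a$, since $I\subset I_k\subset g_a^{-1}I$. So $B_{k-1}$ is the left predecessor of $B_k$. Taking left predecessors therefore defines a map of $\cB/G$ to itself, under which the class of $B$ is periodic, of least period $n$. Hence $\cB/G$ is partitioned into finite \emph{left cycles}, and the one through $B$ has total size $\sum_{k<n}|B_k|$. In the same way, it is partitioned into finite \emph{right cycles}.

We claim that one of the two cycles through $B$ has total size at least $(\log2)/C$. First, $g_a\neq g_b$. Otherwise $g_aI=I$, so $I$ avoids $K(g_a^kH^*)$ for all $k$. Every attracting pair $(y,\eta)$ with $y\in I$ would then have $\eta\in\bigcap_{k\ge0}g_a^k\partial H$, which is a single end, against Lemma~\ref{l:pairs}. So, by Lemma~\ref{l:returns}, $g_a\widehat I$ and $g_b\widehat I$ are disjoint subintervals of $\widehat I$. One of the two maps, say $g_a$, must have derivative at most $1/2$ somewhere in $I$. As $g_a'(a)\ge1$ and $g_a'=\rho_{v_n}$, Lemma~\ref{l:dist} gives
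\[
\log2\le C\int_I\Sigma_{v_n}=C\sum_{k<n}|I|_{v_k}\le C\sum_{k<n}|B_k| ,
\]
which proves the claim.

Only finitely many left or right cycles have total size at least $(\log2)/C$. They are finite sets and they cover $\cB/G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $U(\partial H)$ be the union of the intervals $\widehat I$, over all cells $(H,I)$. Item~\ref{B1} follows from the formal properties of $K$ and of $I\mapsto\widehat I$. Item~\ref{B2} follows from Propositions~\ref{p:room} and~\ref{p:finite}. An attracting pair $(y,\eta)$ with $y\in U(D)$ has $\eta\in D$, so Lemma~\ref{l:pairs} gives item~\ref{B4}.

For a finite cover $\mathcal D$ of $\partial X$ by shadows, put $F(\mathcal D)=\bigcup_{D\in\mathcal D}\overline{U(D)}$. Given finitely many such covers, a small enough non-empty shadow $D_0$ lies in one member of each, so the corresponding sets $F(\mathcal D)$ all contain $U(D_0)\neq\emptyset$. By compactness, the intersection of all the $F(\mathcal D)$ is non-empty. It is closed and $G$-invariant, so it contains $\Lambda$. Since each $U(D)$ has finite boundary, item~\ref{B3} follows.
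\end{proof}

\section{From intervals to a proper ping-pong partition}\label{s:A}

We return to the tree $X$ of the given marking, and write $U(H)$ for $U(\partial H)$. For $n\ge0$, let $U_n(H)$ be the union of the pairwise disjoint sets $U(H')$, where $H'$ runs over the half-trees of depth $n$ in $H$. It is non-empty when $H$ is infinite. By item~\ref{B1} of Theorem~\ref{t:B}, we have $U_n(gH)=gU_n(H)$ and
\begin{equation}\label{e:depth}
U_{n+1}(H)\subset U_n(H)\subset U_{n+1}(H')\qquad\text{whenever }H\subsetneq H'.
\end{equation}

\begin{lem}\label{l:drop}
If $Q$ is an infinite branch, then $U_{n+1}(Q)\neq U_n(Q)$ for some $n$.
\end{lem}

\begin{proof}
Otherwise a component of $U(Q)$ lies, for each $k$, in $U(Q_k)$ for a half-tree $Q_k$ of depth $k$ in $Q$. The $Q_k$ have at most one common end, which contradicts item~\ref{B4} of Theorem~\ref{t:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
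If there is an infinite branch other than the $H_s$, fix one, call it $Q$, and take $n$ from Lemma~\ref{l:drop}. If not, take $n=0$. Define the atoms by
\[
V_s=U_{n+1}(H_s),\qquad U_v^e=\bigcup_{g\in G_v\setminus A_e}U_n(gH_e).
\]

\smallskip\noindent\emph{Conditions {\rm(P1)}, {\rm(P3)} and {\rm(P6)}.}
The branches are pairwise disjoint and have infinite complements, so Theorem~\ref{t:B} gives (P1). Equivariance gives (P3). A finite group of orientation-preserving circle homeomorphisms acts freely, which gives (P6).

\smallskip\noindent\emph{Condition {\rm(P2)}.}
A branch $H\neq H_{\overline s}$ is strictly contained in $H_{\overline s}^*$, so $sH\subsetneq H_s$. By \eqref{e:depth}, $s$ maps $U_n(H)$ and $U_{n+1}(H)$ into $V_s$.

\smallskip\noindent\emph{Conditions {\rm(P4)} and {\rm(P7)}.}
We have $W_e\subset U_{n+1}(H_e)$. For $e\in S$ this is the definition. For $e\in E_T$ it follows from \eqref{e:depth}, because the branches attached to $T\cap H_e$ are strictly contained in $H_e$. So, for $g\in G_v\setminus A_e$,
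\[
g(W_e)\subset U_{n+1}(gH_e)\subset U_v^e .
\]
This is (P4). It also shows that none of the sets $g(W_e)$ meets $U_n(Q)\setminus U_{n+1}(Q)$, a non-empty subset of some $U_v$. If there is no $Q$, all the $U_v$ are empty. In both cases (P7) holds.

\smallskip\noindent\emph{Condition {\rm(P5)}.}
Let $\cH$ consist of the half-trees of depth $n+1$ in the $H_s$ and those of depth $n$ in the other branches. These are the components of $X\setminus Y$ for a finite subtree $Y\supset T$, and $\cI$ is the set of components of the sets $U(H)$, $H\in\cH$. Take $g\in\cG$, $H\in\cH$ and a component $I$ of $U(H)$. If $gH$ is disjoint from $Y$, it lies in a member of $\cH$, so $g(I)$ lies in an atom.

Suppose that $gH$ meets $Y$. Its complement contains $gT$, hence a vertex in $Y$ or adjacent to $Y$. So the edge bounding $gH$ has an endpoint in $Y$, and each member of $\cH$ is contained in $gH$ or disjoint from it. As $g(I)$ is a component of $U(gH)$, each interval of $\cI$ is then contained in $g(I)$ or disjoint from it. By Theorem~\ref{t:B}, the finitely many intervals of $\cI$ cover $\Lambda$ up to a finite set, and $g(I)\cap\Lambda$ accumulates at both endpoints of $g(I)$. So $g(I)$ begins and ends with an interval of $\cI$. It is therefore a single interval of $\cI$, or a union of consecutive ones and the gaps between them.
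\end{proof}

\begin{rem}
Analyticity was used only to exclude invariant measures, to linearize $f$, and to know that a non-trivial element is non-trivial on every interval. Sternberg's theorem \cite{Sternberg} provides the linearization in class $C^2$. So the same proof gives Theorems~\ref{t:A} and~\ref{t:B} for a virtually free group $G\subset\Diff^2_+(\T)$ without invariant probability measure, provided that no sequence in $G\setminus\{\mathrm{id}\}$ converges to the identity in the $C^1$ topology on an open interval meeting $\Lambda$.
\end{rem}

\section{A non-example: trees with leaves}\label{s:example}

We show that the proviso in (P1) is necessary. Let $G=\PSL(2,\Z)=\langle a\mid a^2\rangle*\langle b\mid b^3\rangle$ act projectively. Its usual graph of groups has an edge $d$ from the vertex $v$ of $\langle a\rangle$ to the vertex $w$ of $\langle b\rangle$. Add an edge $e$ from $v$ to a new vertex with trivial group. This gives a marking in which $A_e\neq G_v$ and $H_e$ is a single vertex.

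In any ping-pong partition for this marking, the open sets $O_1=U_v^d$ and $O_2=U_w$ are non-empty, with $a(O_2)\subset O_1$ and $b^{\pm1}(O_1)\subset O_2$. Hence every element of $G$ maps $O_1$ or $O_2$ into $O_1\cup O_2$. Applying this to the powers of a hyperbolic element, we find that its attracting fixed point lies in the closure of $O_1\cup O_2$. These points are dense in the circle. The atom $U_v^e$ is open and disjoint from $O_1\cup O_2$, so it must be empty.

\end{document}
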